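\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\title{Freezing the snake instability: existence, stability and period\\ of vortex streets in a polariton superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dark solitons in a resonantly pumped polariton fluid break into stationary vortex streets whose period scales with the healing length $\xi$. The existence and stability of these streets have so far rested on experiments and simulations. We prove both near the instability threshold of the two-dimensional driven-dissipative Gross--Pitaevskii equation, for a pump that sustains black solitons. The threshold ratio of loss to detuning lies between $0.2615$ and $0.2620$. The instability is supercritical and saturates into a street of period $(9.00\pm0.06)\,\xi$ at onset, where the interval is a rigorous enclosure. Streets are nonlinearly stable in a range of losses that does not shrink with the channel length. We also derive the stepwise growth of the number of vortex pairs, and prove that two well-separated solitons select the mirror-symmetric street. Finally, we give a lower bound on the period that holds for every pump profile, at any distance from threshold.
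\end{abstract}
\maketitle

\section{Introduction}

A black soliton stripe in a conservative quantum fluid is unstable against transverse modulations with wave numbers $0<k<1/\xi$ \cite{KT,KP,RT}. This snake instability produces vortex--antivortex (VA) pairs. Its growth rate is known from expansions and from numerical spectra, which place the maximum near $k\xi=0.7$ \cite{Muryshev,GA}.

In a resonantly pumped polariton fluid the vortices can come to rest. Koniakhin \emph{et al.}\ found stationary streets in simulations and checked their stability numerically \cite{Koniakhin}. Claude \emph{et al.}\ then observed a soliton pair turning into a symmetric street \cite{Claude}. The number of VA pairs grew in steps with $1/\xi$, showing that the period is proportional to $\xi$. The analytical account of this law is an estimate of the fastest linear mode. Linear theory cannot tell whether that mode saturates, or whether the resulting state is stable.

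The closest rigorous results concern other settings. For the conservative equation on a strip, Aftalion, Gravejat and Sandier constructed vortex chains bifurcating at the band edge $k\xi=1$ \cite{AGS}. Variational \cite{AN} and travelling \cite{GP} solutions followed. Such Hamiltonian states cannot be exponentially attracting, and the band-edge period $2\pi\xi$ is not the one the instability selects. For the driven-dissipative equation, the stability theory of Refs.~\cite{DH,HJPR} concerns one-dimensional periodic waves, which carry no vortices.

In this work we prove that the snake instability ends in a stable street near threshold, and determine its period to better than $1\%$. The main difficulty is that the critical mode has no closed form and there is no small parameter in which to expand it. We enclose the mode using an exact sum rule and the factorization of the Bogoliubov operators. The enclosure is tight enough to fix the sign of the nonlinear saturation coefficient.

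\section{Theoretical setup}

We use the Lugiato--Lefever model \cite{LL} of Ref.~\cite{Koniakhin}, which is the low-wave-vector limit of the model of Ref.~\cite{Claude}:
\begin{equation}
i\hbar\partial_t\psi=\Big[-\frac{\hbar^2\nabla^2}{2m}-\delta-i\Gamma+g|\psi|^2\Big]\psi+P(x).
\label{model}
\end{equation}
Here $\delta>0$ is the laser detuning and $\Gamma$ the loss. The background density is $n=\delta/g$, and $\xi=\hbar/\sqrt{mgn}$ as in Ref.~\cite{Claude}. We measure lengths in $\xi$, times in $2\hbar/\delta$ and $\psi$ in $\sqrt n$. With $\gamma=2\Gamma/\delta$,
\[
i\partial_t\psi=-\nabla^2\psi+2(|\psi|^2-1)\psi-i\gamma\psi+P .
\]
The channel runs along $y$, with periodic length $\ell$, and $x\in\mathbb R$.

A real profile $\psi_0(x)$ is stationary under the pump $P=i\gamma\psi_0+\psi_0''-2(\psi_0^2-1)\psi_0$. Write $T=\tanh x$ and $S=\operatorname{sech}x$. We first take one soliton, $\psi_0=T$. Then $P=i\gamma T$ consists of two out-of-phase regions separated by a dark channel. Later we take the pair $\psi_0=\tanh(x-D)\tanh(x+D)$, whose outer regions are in phase.

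Setting $\psi=\psi_0-U+iV$ gives, exactly,
\begin{equation}
\begin{aligned}
(\partial_t+\gamma)V&=(L_+-\partial_y^2)U-2\psi_0(3U^2+V^2)+2(U^2+V^2)U,\\
(\partial_t+\gamma)U&=-(L_--\partial_y^2)V+4\psi_0UV-2(U^2+V^2)V,
\end{aligned}
\label{UV}
\end{equation}
with $L_+=-\partial_x^2+6\psi_0^2-2$ and $L_-=-\partial_x^2+2\psi_0^2-2$. This defines a smooth local flow on the Sobolev space $H^2$, to which all stability statements refer. A linear mode $(u,v)e^{(\sigma-\gamma)t}\cos ky$ obeys
\begin{equation}
Au=\sigma v,\qquad Bv=-\sigma u,\qquad A=L_++s,\quad B=L_-+s,\quad s=k^2 .
\label{BdG}
\end{equation}

For one soliton, $L_\pm$ are P\"oschl--Teller operators. With $Q_j=\partial_x+jT$,
\[
L_+=Q_2^\dagger Q_2,\qquad L_-=Q_1^\dagger Q_1-1,\qquad Q_1Q_1^\dagger=1-\partial_x^2 .
\]
The spectrum of $L_+$ is $\{0,3\}\cup[4,\infty)$, the level $3$ being odd. That of $L_-$ is $\{-1\}\cup[0,\infty)$. The normalized ground states are $\phi_+=\sqrt3S^2/2$ and $\phi_-=S/\sqrt2$, with squared overlap $c^2=3\pi^2/32$. We denote by $\Pi_\pm$ the projector orthogonal to $\phi_\pm$, and by $\|\cdot\|$ the $L^2$ norm. On even functions, for $0<s<1$, these spectra give
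\begin{equation}
\|\Pi_+w\|\le\tfrac12\|Q_2w\|\le\frac{\|\Pi_+Aw\|}{4+s},\qquad
\|\Pi_-w\|\le\|Q_1w\|\le\frac{\|\Pi_-Bw\|}{s}.
\label{gap}
\end{equation}
Since $\sqrt{1-c^2}<0.274$, every unit vector also obeys $\|\Pi_\pm w\|\le0.274+\|\Pi_\mp w\|$.

No simulation is used. Every explicit integral below reduces to $I(a)=\int S^a\,dx$, which is Euler's beta function at $(a/2,1/2)$. One has $I(a+2)=aI(a)/(a+1)$ and $\int T^2S^a=I(a)/(a+1)$, with
\[
I(1)=\pi,\quad I(2)=2,\quad I(\tfrac32)=2.3962805,\quad I(\tfrac{11}4)=1.6524885,\quad I(\tfrac{17}4)=1.2889025 .
\]

\section{Results and discussion}

Let $\omega(k)=\sigma(k^2)$ be the positive eigenvalue of Eq.~(\ref{BdG}). We state the results first and then derive them.

\medskip\noindent\textbf{Result 1 (threshold and period).}
\emph{The rate $\omega$ attains its maximum $\gamma_c$ at exactly one $k_c>0$, and $\omega''(k_c)<0$. With $\Lambda_c=2\pi/k_c$,}
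\begin{equation}
0.523<\gamma_c<0.524,\qquad 8.94\,\xi<\Lambda_c<9.06\,\xi .
\label{main}
\end{equation}

\noindent\textbf{Result 2 (frozen streets).}
\emph{The soliton is exponentially stable for $\gamma>\gamma_c$. There is a $\gamma_0<\gamma_c$, independent of $\ell$, with the following properties.}

\emph{(a) For $\gamma_0<\gamma<\gamma_c$ and each $k$ with $\omega(k)>\gamma$, there is a stationary solution of period $2\pi/k$,}
\begin{equation}
\psi=\psi_0+\varepsilon(-u+iv)\cos ky+O(\varepsilon^2),\qquad
\omega(k)-\gamma=b\,\varepsilon^2+O(\varepsilon^4),\quad b>0 .
\label{street}
\end{equation}
\emph{It has exactly one vortex and one antivortex per period.}

\emph{(b) If $\omega(k)-\gamma\ge\frac34(\gamma_c-\gamma)$, this street is nonlinearly stable in a channel containing any whole number of periods. Every sufficiently close state converges exponentially to a translate of it.}

\emph{(c) For large $\ell$, the integer $N$ maximizing $\omega(2\pi N/\ell)$ grows in unit steps, with one step between consecutive multiples of $\Lambda_c$. In particular $|N-\ell/\Lambda_c|<1$. Fix $\ell$ off the steps and take $\gamma$ slightly below this maximum. Then every state near the soliton, outside a set of codimension two, converges to a street with $N$ VA pairs.}

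\medskip\noindent\textbf{Result 3 (soliton pair).}
\emph{For large $D$, Results 1 and 2 hold for the pair, with $\omega$ the largest eigenvalue and twice as many vortices. The street is mirror symmetric: $\psi(-x,y)=\psi(x,y)$.}

\medskip\noindent\textbf{The unstable branch.}
For $s>0$ we have $A>0$, and Eq.~(\ref{BdG}) becomes
\[
\mathcal Hv=0,\qquad \mathcal H=B+\lambda A^{-1},\qquad\lambda=\sigma^2 .
\]
Hence $\lambda$ is real, and $\lambda\le0$ for $s\ge1$. Let $0<s<1$ and $\lambda\ge0$. Since $\mathcal H\ge B$, at most one eigenvalue $\mu(s,\lambda)$ of $\mathcal H$ lies below $s$. It has an even eigenfunction, equals $s-1$ at $\lambda=0$, and increases strictly with $\lambda$.

The factorization gives $(1-s)B^{-1}=Q_1^\dagger(s-\partial_x^2)^{-1}Q_1-1$. Since $Q_1\phi_+=\phi_+'/2$, it follows that $\ip{\phi_+}{B^{-1}\phi_+}\le-3/[4(1-s)]$. The form $B$ has only one negative direction, so its Gram determinant on any $w$ and $B^{-1}\phi_+$ is nonpositive. Thus
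\[
-\ip w{Bw}\le\tfrac43(1-s)\ip w{\phi_+}^2\le\tfrac43s(1-s)\ip w{A^{-1}w}.
\]
So $\mu$ vanishes at exactly one $\lambda=\sigma^2$, and
\begin{equation}
\frac{1-s}{c^2/s+(1-c^2)/(4+s)}\le\sigma^2\le\frac43s(1-s).
\label{sig}
\end{equation}
The lower bound follows from $\ip{\phi_-}{\mathcal H\phi_-}\ge0$. It gives $\sigma>1/2$ on $0.39\le s\le0.5$.

The adjoint eigenvector is $(v,u)$, and $\ip uv=\ip u{Au}/\sigma>0$. Hence $\sigma$ is algebraically simple and analytic in $s$. At $s=0$ there is no eigenvalue with positive real part, since it would persist to small $s$ and contradict Eq.~(\ref{sig}).

\medskip\noindent\textbf{Uniqueness of the fastest mode.}
Consider any critical point of $\sigma(s)$ with $\sigma\ge1/2$, and set $\|v\|=1$. Since $\partial_s\mu=1-\|u\|^2$, we also have $\|u\|=1$. The identity $\ip u{Au}+\ip v{Bv}=0$ then becomes the sum rule
\begin{equation}
2s=1-\eta^2-\zeta^2,\qquad \eta=\|Q_1v\|,\quad\zeta=\|Q_2u\| .
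\label{sum}
\end{equation}
So $s\le1/2$, while Eq.~(\ref{sig}) gives $s\ge1/4$ and $\sigma^2\le\min(s,1/3)$.

Now $Q_1v=-\sigma(s-\partial_x^2)^{-1}Q_1u$. We split $u$ along $\phi_+$, and use $\|(s-\partial_x^2)^{-1}\partial_x\|=1/(2\sqrt s)$ together with Eq.~(\ref{gap}):
\[
\eta\le\frac{\sigma}{4\sqrt s}+\frac{\sigma^2\|\Pi_+v\|}{s(4+s)}\le\frac14+\frac4{17}(0.274+\eta).
\]
Therefore $\eta\le0.412$, $\|\Pi_+v\|\le0.686$ and, by Eq.~(\ref{gap}), $\zeta\le0.187$. The sum rule gives $s>0.39$. Moreover $1=\lambda\|A^{-1}v\|^2$ implies
\[
1\le\lambda/s^2\le(1-0.686^2)^{-1}<2 .
\]

Put $a=\lambda\ip v{A^{-3}v}\le1/s$. On the complement of $v$ we have $\mathcal H\ge s$, so second-order perturbation theory yields
\[
\tfrac12\partial_s^2\mu\ge a-\frac{\lambda^2\ip v{A^{-4}v}-1}{s}
\ge\frac1s-a\Big(\frac\lambda{s^2}-1\Big)\ge\frac1s\Big(2-\frac\lambda{s^2}\Big)>0 .
\]
Every such critical point is thus a nondegenerate maximum lying in $[0.39,0.5]$. Two of them would enclose a minimum with $\sigma>1/2$, which is impossible. Hence the maximum is unique.

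\medskip\noindent\textbf{Enclosure of the fastest mode.}
Choose the sign so that $\ip v{\phi_-}>0$. The bounds above give $\ip v{\phi_+}>0$, and so $\ip u{\phi_+}=\sigma\ip v{\phi_+}/s>0$. We compare the mode with the unit vectors
\[
\tilde u=N_u(S^{3/4}+11S^2),\qquad\tilde v=N_v(12S^{3/4}+S^2),
\]
where $N_u=0.0706958$ and $N_v=0.0508949$. Take $\tilde s=0.488$ and $\tilde\sigma=0.523$. From $(S^p)''=p^2S^p-p(p+1)S^{p+2}$, the residuals are
\begin{align*}
r_1&=(L_++\tilde s)\tilde u-\tilde\sigma\tilde v=-0.041900S^{3/4}+0.352877S^2-0.331387S^{11/4},\\
r_2&=(L_-+\tilde s)\tilde v+\tilde\sigma\tilde u=-0.008526S^{3/4}+0.227970S^2-0.419883S^{11/4}+0.203580S^4 .
\end{align*}
The beta integrals give, to the digits shown,
\begin{gather*}
\|r_1\|^2=6.84\times10^{-4}<0.027^2,\qquad\|r_2\|^2=4.8\times10^{-5}<0.007^2,\\
\|Q_1\tilde v\|=0.1272,\quad\|Q_2\tilde u\|=0.0865,\quad\ip{\tilde u}{\tilde v}=0.9470,\quad
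\ip{\tilde u}{r_1}-\ip{\tilde v}{r_2}=0.00072 .
\end{gather*}

Let $d_u=u-\tilde u$, $d_v=v-\tilde v$, $e_u=\frac12\|Q_2d_u\|$, $e_v=\|Q_1d_v\|$, $\Delta s=s-\tilde s$ and $\Delta\sigma=\sigma-\tilde\sigma$. Two unit vectors within an angle $\alpha<\pi/2$ of $\phi_\pm$ have a difference $d$ with $\|d\|\le\|\Pi_\pm d\|/\cos\alpha$. Hence $\|d_u\|\le1.01e_u$ and $\|d_v\|\le1.1e_v$. The errors satisfy
\[
Ad_u=\sigma d_v-r_1-\Delta s\,\tilde u+\Delta\sigma\,\tilde v,\qquad
Bd_v=-\sigma d_u-r_2-\Delta s\,\tilde v-\Delta\sigma\,\tilde u,
\]
so Eq.~(\ref{gap}) gives
\begin{equation}
\begin{aligned}
(4+s)e_u&\le0.027+0.044|\Delta s|+0.41|\Delta\sigma|+1.1\,\sigma e_v,\\
s\,e_v&\le0.007+0.128|\Delta s|+0.32|\Delta\sigma|+1.01\,\sigma e_u .
\end{aligned}
\label{err}
\end{equation}
Conversely, $e_u$ and $e_v$ control $s$ through the sum rule, because $\eta$ and $\zeta$ differ from their trial values by at most $e_v$ and $2e_u$. They control $\sigma$ through the identity
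\begin{equation}
\Delta\sigma\,\big(\ip v{\tilde u}+\ip u{\tilde v}\big)=\ip u{r_1}-\ip v{r_2}+\tfrac12\Delta s\,\big(\|d_v\|^2-\|d_u\|^2\big),
\label{dsig}
\end{equation}
which follows from Eq.~(\ref{BdG}) and self-adjointness.

We start from $0.39\le s\le0.5$ and $|\Delta\sigma|\le0.055$. Applying Eq.~(\ref{err}) and then Eqs.~(\ref{sum}) and (\ref{dsig}), three times in succession, gives:
\begin{center}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline
pass&$e_u\le$&$e_v\le$&$s\in$&$\Delta\sigma\in$\\\hline
1&0.034&0.146&$[0.450,0.500]$&$[-0.003,0.003]$\\
2&0.0124&0.044&$[0.479,0.495]$&$[-0.001,0.001]$\\
3&0.0099&0.029&$[0.482,0.493]$&$[0.0001,0.0007]$\\\hline
\end{tabular}
\end{center}
The last row proves Result 1.

It also gives $\eta\le0.157$, which improves the factor $1.1$ to $1.02$. Using $\|d\|_\infty^2\le\|d\|\|d'\|$, $\|d_u'\|^2\le4e_u^2+2\|d_u\|^2$ and $\|d_v'\|^2\le e_v^2+\|d_v\|^2$, we obtain
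\begin{equation}
\|d_u\|\le0.01,\quad\|d_v\|\le0.03,\quad\|d_u\|_\infty\le0.016,\quad\|d_v\|_\infty\le0.036 .
\label{encl}
\end{equation}
Since $\|T\tilde u\|_\infty\le0.339$ and $\|T\tilde v\|_\infty\le0.356$, it follows that
\begin{equation}
\|T(u^2-\tilde u^2)\|\le0.007,\quad\|T(v^2-\tilde v^2)\|\le0.0225,\quad\|T(uv-\tilde u\tilde v)\|\le0.0143 .
\label{prod}
\end{equation}

\medskip\noindent\textbf{Saturation of the instability.}
At $k=k_c$ and $\gamma=\gamma_c$, insert into Eq.~(\ref{UV}) the expansion
\[
(U,V)=\varepsilon(u,v)\cos ky+\tfrac12\varepsilon^2\big[(X_0,W_0)+(X_2,W_2)\cos2ky\big]+\dots
\]
With $A_j=L_++j^2s$ and $B_j=L_-+j^2s$, the second order reads
\[
A_jX_j-\gamma W_j=f\equiv2T(3u^2+v^2),\qquad B_jW_j+\gamma X_j=G\equiv4Tuv .
\]
We project the third order on the adjoint mode $(v,u)\cos ky$. The terms in $W_j$ cancel, and $b=-C/(2\ip uv)$ with
\begin{equation}
C=\tfrac32\int(u^4-v^4)-\tfrac12\ip h{X_0}-\tfrac14\ip h{X_2},\qquad h=4T(3u^2-v^2).
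\label{C}
\end{equation}
We must show that $C<0$.

The sources $f$ and $G$ are odd. On odd functions, $B_j\ge j^2s$ and $3+j^2s\le A_j\le B_j+4$. Since $A_j^{-1}\ge(B_j+4)^{-1}$, the positive operators $K_j=(B_j+\gamma^2A_j^{-1})^{-1}$ obey $\|K_0\|\le4/\gamma^2$ and $\|K_2\|\le1/(4s)$. Eliminating $W_j$ gives
\begin{equation}
\ip h{X_j}=72\ip{Tu^2}{A_j^{-1}Tu^2}-8\ip{Tv^2}{A_j^{-1}Tv^2}+\gamma\ip{p_j}{K_jq_j},
\label{hX}
\end{equation}
where $p_j=A_j^{-1}h$ and $q_j=G-\gamma A_j^{-1}f$. We bound the four resulting contributions to $C$.

\emph{(i) The quartic term.} Let $\tilde w$ and $\tilde w+d$ be unit vectors, and $\kappa=\int\tilde w^4$. Then
\[
\ip{\tilde w^3}d=\ip{\tilde w^3-\kappa\tilde w}d-\tfrac12\kappa\|d\|^2,\qquad
\|\tilde w^3-\kappa\tilde w\|^2\le\kappa(\|\tilde w\|_\infty^2-\kappa).
\]
For $\tilde u$ we have $\kappa=0.4892$, and this norm is at most $0.336$. For $\tilde v$ the values are $0.2851$ and $0.209$. Expanding the fourth powers and using Eq.~(\ref{encl}) gives $\int u^4\le0.504$ and $\int v^4\ge0.259$. The contribution is at most $0.368$.

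\emph{(ii) The first term of Eq.~(\ref{hX}).} Take $\chi=TS^2$, for which $L_+\chi=6TS^4$, $\ip\chi{A_0\chi}=32/35$ and $\ip\chi{A_2\chi}\le152/105$. By the Cauchy--Schwarz inequality,
\[
\ip{Tu^2}{A_j^{-1}Tu^2}\ge\|TSu\|^4/\ip\chi{A_j\chi}.
\]
Since $\|TS\tilde u\|=0.34194$ and $|TS|\le1/2$, we have $\|TSu\|\ge0.3369$. The contribution is at most $-51.8\times0.3369^4<-0.667$.

\emph{(iii) The second term.} Here $\|T\tilde v^2\|=0.2590$, so $\|Tv^2\|\le0.282$. The contribution is at most $[4/3+2/(3+4s)]\times0.282^2<0.139$.

\emph{(iv) The third term.} Polarization and $K_j\ge0$ give $\ip{p_j}{K_jq_j}\ge-\|K_j\|R_j^2/5$, where
\[
R_j=\|q_j-\tfrac54p_j\|=\|G-A_j^{-1}Z\|,\qquad Z=T\big[(15+6\gamma)u^2-(5-2\gamma)v^2\big].
\]
Set $Y=\frac95TS^2$. With $\tilde u,\tilde v$ in place of $u,v$, the beta integrals give $\|\tilde G-Y\|<0.145$ and $\|\tilde Z-L_+Y\|<0.299$ for $0.523\le\gamma\le0.524$. By Eq.~(\ref{prod}),
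\[
R_0\le\|G-Y\|+\tfrac13\|Z-L_+Y\|\le0.203+\tfrac13(0.516)=0.375 .
\]
Likewise $R_2\le0.375+4s\|Y\|/(3+4s)<0.75$. The contribution is at most $2R_0^2/(5\gamma)+\gamma R_2^2/(80s)<0.116$.

Adding the four bounds,
\begin{equation}
C\le0.368-0.667+0.139+0.116=-0.044<0 .
\end{equation}

On $2\pi/k_c$-periodic functions even in $y$, the linearization at $\gamma_c$ has a simple isolated zero eigenvalue. Lyapunov--Schmidt reduction, after rescaling $y$, therefore gives the branch (\ref{street}), analytic in $(\varepsilon,k)$ near $(0,k_c)$. A shift by half a period sends $\varepsilon$ to $-\varepsilon$, so $\gamma$ is even in $\varepsilon$. By Result 1, this branch covers all $k$ with $\omega(k)>\gamma$ when $\gamma_0$ is close to $\gamma_c$.

By elliptic regularity, $(\operatorname{Re}\psi,\operatorname{Im}\psi/\varepsilon)$ tends to $(T,v\cos ky)$ in $C^1$ as $\varepsilon\to0$. Equation (\ref{encl}) gives $v(0)>0.62$. The limit thus has exactly two zeros per period, at $x=0$ and $\cos ky=0$, with nonzero Jacobians of opposite signs. These zeros persist, which proves Result 2(a).

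\medskip\noindent\textbf{Stability of the street.}
Two facts reduce the problem to eigenvalues in a bounded set. Both hold for one soliton and for the pair.

First, the linearization about any of our states is $J\mathcal L-\gamma$. Here $J$ is the rotation by $\pi/2$, and $\mathcal L$ is $-\nabla^2$ plus a bounded symmetric matrix. Suppose $J\mathcal Lw=\nu w$ with $\operatorname{Re}\nu\ne0$. In $\ip w{\mathcal Lw}=\nu\ip w{J^{-1}w}$, the first bracket is real and the second imaginary, so both vanish. This bounds $\|\nabla w\|/\|w\|$, and hence $|\nu|$, uniformly.

Second, only eigenvalues can cause growth. About $\psi_0$, Fourier modes with $s\ge3$ have $A,B\ge1$. Their undamped evolution conserves a positive energy, so it is uniformly bounded in $H^1$. Commuting with the generator and interpolating gives the same in $H^2$. Each of the finitely many other modes evolves as in the uniform fluid, up to a compact operator. This follows from Duhamel's formula, the decay of $1-\psi_0^2$, and the local gain of half a derivative under the Schr\"odinger flow \cite{CS}. The undamped evolution in the uniform fluid grows at most linearly in time.

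The damped propagator thus has norm at most $\mathrm{const}\,(1+t)e^{-\gamma t}$ modulo compact operators, uniformly in $\ell$. At a fixed large $t$ this is below $1/2$. It stays below $1$ after the bounded $O(\varepsilon)$ change that leads to the street. In particular, the soliton is exponentially stable for $\gamma>\gamma_c$.

We now follow the Bloch-wave method for sideband instabilities \cite{Mielke,DH}. Let $\theta\in[-k/2,k/2]$ be the Bloch wave number. By Result 1 and the first fact, for small $\varepsilon$ and $k-k_c$ all eigenvalues are uniformly damped, except for two at small $\theta$. These are the eigenvalues of an analytic $2\times2$ matrix $M$, which is even in $\varepsilon$ by the half-period shift. At $\varepsilon=0$,
\[
M=\operatorname{diag}\big[\omega(k+\theta)-\omega(k),\ \omega(k-\theta)-\omega(k)\big].
\]
At $\theta=0$, translation gives the eigenvalue $0$, and the pitchfork (\ref{street}) gives $-2b\varepsilon^2+O(\varepsilon^4)$. Reflection in $y$ and complex conjugation make the trace and determinant real and even in $\theta$. With $\beta=-\omega''(k_c)>0$, these properties fix the leading Taylor coefficients:
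\begin{align*}
\operatorname{tr}M&=-\beta\theta^2-2b\varepsilon^2+o(\theta^2+\varepsilon^2),\\
\det M&=\theta^2\big[\beta b\varepsilon^2+\tfrac14\beta^2\theta^2-\omega'(k)^2+o(\theta^2+\varepsilon^2)\big].
\end{align*}
Under the hypothesis of Result 2(b),
\[
\omega'(k)^2=[2\beta+o(1)]\,[\gamma_c-\omega(k)]\le[\tfrac23+o(1)]\,\beta b\varepsilon^2 .
\]
The trace is therefore negative, and the determinant is positive for $\theta\ne0$. The simple translation mode is the only undamped one. No smallness condition has involved $\ell$.

To pass to the nonlinear flow we use the center manifold theorem for smooth semiflows \cite{MM,CHT}. Its hypothesis is that the linearized propagator has a finite-dimensional neutral subspace, with the rest of its spectrum in a disc of radius less than one. It provides a local invariant manifold, tangent to that subspace and respecting the symmetries. Every orbit that stays nearby approaches an orbit on the manifold exponentially. For the street this manifold consists of its translates, which proves Result 2(b).

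For large $\ell$, the maximizing wave number $2\pi N/\ell$ lies where $\omega$ is strictly concave, so it is adjacent to $k_c$. The rates for $N$ and $N+1$ cross exactly once as $\ell$ runs from $N\Lambda_c$ to $(N+1)\Lambda_c$. Off these crossings, the soliton has a two-dimensional center manifold at threshold. By translation and reflection symmetry, its complex coordinate obeys
\[
\dot z=z\,[\omega-\gamma-b|z|^2+\dots],
\]
where the bracket is a real function of $|z|^2$ and $\gamma$. Every small $z\ne0$ converges to the circle of streets. Only the stable manifold of $z=0$, of codimension two, is excluded. This proves Result 2(c).

A stable street is a nondegenerate solution among $y$-even functions. It therefore persists, with its vortices and its stability, under small $H^2$ changes of the profile $P(x)$.

\medskip\noindent\textbf{The soliton pair.}
Take smooth cutoffs with $\chi_1^2+\chi_2^2=1$ that vary only on $|x|<D/2$, with derivatives $O(1/D)$. Let $\mathcal R_{1,2}$ be the resolvents of Eq.~(\ref{BdG}) for single solitons at $\pm D$. On the support of $\chi_j$, the pair potential is exponentially close to that of soliton $j$. Hence $\sum_j\chi_j\mathcal R_j\chi_j$ is the resolvent of the pair up to $O(1/D)$, as a map from $L^2$ to $H^2$. This holds uniformly on compact sets away from the single-soliton spectrum, also for complex $s$ near $k_c^2$.

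By contour integration and the bound on $|\nu|$, the only eigenvalues that can compete for the maximum are two simple real ones. One, $\sigma_e(s)$, has an even mode, and the other, $\sigma_o(s)$, an odd mode. Near $k_c^2$, both converge to $\sigma(s)$ together with their derivatives. On $x>0$, both modes converge in $H^2$ to $(u,v)(x-D)$. The same resolvent formula applies to $X_j$ and $W_j$, so the coefficient (\ref{C}) tends to $2C<0$. It remains to show that $\sigma_e>\sigma_o$ near $k_c^2$.

We use a change of variables of the type introduced in Ref.~\cite{FM}. For either mode, $z=v-u$ obeys
\[
(A-\sigma)u=\sigma z,\qquad(B+\sigma)z=(4\psi_0^2-2\sigma)u .
\]
Define $x_0>0$ by $\operatorname{sech}x_0=0.45$. For large $D$ we have $\psi_0^2\ge3/4$ on $|x|\le D-x_0$, so both couplings are positive there. By Eq.~(\ref{encl}), $u>0.17$ and $z>0.09$ at $x=D-x_0$. For $s\ge0.48$ and $0.52\le\sigma\le0.526$,
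\[
6\psi_0^2-2+s-\sigma>4\sigma,\qquad4(2\psi_0^2-2+s+\sigma)>4\psi_0^2-2\sigma .
\]
These inequalities rule out a negative interior minimum of $\min(u,z/4)$. We apply this on $|x|\le D-x_0$ for the even mode, and on $0\le x\le D-x_0$ for the odd one. Thus $u,z\ge0$. The strong maximum principle and Hopf's lemma, applied to $z$, give $v_e(0)>u_e(0)\ge0$ and $v_o'(0)>u_o'(0)\ge0$.

Green's identity on $x>0$ now yields an exact splitting formula, analogous to Herring's \cite{Herring}:
\begin{equation}
(\sigma_e-\sigma_o)\int_0^\infty(u_ev_o+u_ov_e)\,dx=v_e(0)v_o'(0)-u_e(0)u_o'(0)>0 .
\end{equation}
The integral tends to $2\ip uv>0$, so the even mode becomes unstable first. The proof of Result 2 applies to it, with $\gamma_0$ and the minimal length depending on $D$. Local uniqueness makes the street even in $x$. This proves Result 3.

\medskip\noindent\textbf{A bound for every pump.}
Return to Eq.~(\ref{model}) in physical units, with an arbitrary $P(x)$. Let $\psi$ be any bounded stationary state of period $\Lambda$ in $y$, such that $w=\partial_y\psi$ is nonzero and lies in $H^1$ on one period. Then $\delta>\sqrt3\,\Gamma$, and
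\begin{equation}
\Lambda\ge\frac{2\pi\hbar}{\sqrt{2m(\delta-\sqrt3\,\Gamma)}} .
\label{bound}
\end{equation}
To see this, differentiate Eq.~(\ref{model}) in $y$, normalize $w$, and integrate against $w^*$. A related argument excludes patterns in one dimension \cite{MR}. With $E=\hbar^2\|\nabla w\|^2/2m$ and $\rho=g\int|\psi w|^2$, we get
\[
|E-\delta+2\rho-i\Gamma|=g\Big|\int\psi^2w^{*2}\Big|\le\rho .
\]
Hence $\delta-E\ge2\rho-\sqrt{\rho^2-\Gamma^2}\ge\sqrt3\,\Gamma$. Since $w$ has zero mean in $y$, we also have $E\ge(2\pi\hbar/\Lambda)^2/2m$, and Eq.~(\ref{bound}) follows. At fixed detuning, therefore, the law $\Lambda\propto\xi$ cannot continue to arbitrarily high density.

\medskip\noindent\textbf{Relation to the observations.}
Results 1--3 establish, within the model, the features reported in Ref.~\cite{Claude}: a stationary street, its mirror symmetry, and a staircase in $\ell/\xi$. They add the slope of the staircase, one VA pair per soliton every $9.0\,\xi$. The estimate of Ref.~\cite{Koniakhin}, read with that paper's healing length $\hbar/\sqrt{2gnm}$, corresponds instead to $2\pi\xi$.

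For $m=8\times10^{-5}m_0$ and a $15$~ps lifetime \cite{Koniakhin}, the threshold is $\delta\approx0.084$~meV. This lies within the range of detunings used in Ref.~\cite{Claude}. The corresponding period is about $30~\mu$m.

These figures indicate scales and are not a fit. The experiment used a flat support beam between bright walls, with closed channel ends, and the constants in Eq.~(\ref{main}) belong to our pump profile. Our stability results are local. We have not computed $\gamma_0$, nor how large $\ell$ and $D$ must be. For closely spaced solitons, simulations also find antisymmetric streets \cite{Koniakhin}.

\section{Conclusions}

We have proved that, near threshold, the snake instability of a pumped black soliton saturates into a stationary and nonlinearly stable vortex street. The threshold is $\Gamma/\delta\approx0.262$ and the period at onset is $(9.00\pm0.06)\,\xi$. Two well-separated solitons form the mirror-symmetric street. Loss and coherent drive suffice to freeze the pattern, without walls denser than the background fluid. Following the street far from threshold, where only Eq.~(\ref{bound}) is established, remains open.

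\end{document}
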